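\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\def\pa{\partial}
\def\Om{\Omega}
\def\om{\omega}
\def\ga{\gamma}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\vv{\mathsf v}
\newcommand{\R}{\mathbb R}
\newcommand{\en}[2][k]{|\!|\!|#2|\!|\!|_{#1}}
\newenvironment{proof}{\noindent{\it Proof}.\ }{\hfill$\diamond$\medskip}

\begin{document}

\centerline{\Large\bf Singular complement methods with $L^2$ data:}

\medskip
\centerline{\Large\bf sharp estimates in prisms and in general polyhedra}

\vskip1truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\footnotesize
The Fourier Singular Complement Method for the Poisson problem in a prism is known to converge
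like $h+N^{-1}$ in $H^1$ if the right-hand side has two derivatives along the edges and vanishes
on the bases. Here $h$ is the 2D mesh size and $N$ the number of Fourier modes. We find the exact
order of the error as a function of $h$, $N$, the smoothness of the data and the number of modes
that receive a singular correction. If all modes up to $1/h$ are corrected, the rate $h+N^{-1}$
holds for every right-hand side in $L^2$; with the original threshold it does not. The $L^2$ error
is exactly of order $h^{1+\alpha}+N^{-2}$, where $\pi/\alpha$ is the largest angle, and a Galerkin
variant attains $h^2+N^{-2}$. We then drop the product structure. In any Lipschitz polyhedron,
adding $O(1/h)$ functions to the $P_1$ space restores the rates $h$ in $H^1$ and $h^2$ in $L^2$ for
all $L^2$ data, without mesh refinement. On quasi-uniform meshes this number cannot be reduced in
order if there is a reentrant edge.
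\end{abstract}

\bigskip

\section{Introduction}

The {\em Singular Complement Method} (SCM) comes from work of Assous, Ciarlet Jr and
Sonnendr\"ucker on Maxwell's equations \cite{ACS}, and was adapted to scalar 2D problems in
\cite{CiHe}. Like the earlier methods of Fix, Gulati and Wakoff \cite{FGW} and of Blum and
Dobrowolski \cite{BlDo}, it compensates for a reentrant corner by singular functions instead of
mesh refinement. One function per corner is enough in 2D. In 3D the coefficient of an edge
singularity varies along the edge, so one has to ask how many functions are needed, and how smooth
the data must be. We answer both questions for the following problem, with $f\in L^2(\Om)$:\\
{\em Find $u\in H^1_0(\Om)$ such that}
\begin{equation}\label{Poisson}
-\Delta u=f\quad\mbox{in }\Om .
\end{equation}

For a prism $\Om=\om\times]0,L[$, Ciarlet Jr, Jung, Kaddouri, Labrunie and Zou \cite{I} combined
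the SCM with a sine expansion in $x_3$; see \cite{II} for axisymmetric domains and \cite{III} for
computations. Their {\em Fourier Singular Complement Method} (FSCM) needs no cut-off function and
uses the same singular functions for all modes. They prove \cite[Theorem 6.1]{I} that
\begin{equation}\label{old}
\|\nabla(u-U^h_N)\|_{L^2(\Om)}\le C\,(h+N^{-1})
\big(\|f\|_{L^2(\Om)}+\|\pa_{33}f\|_{L^2(\Om)}\big),
\end{equation}
provided $f\in H^2(]0,L[,L^2(\om))$ and $f$ vanishes on the two bases.

\medskip
With graded meshes, optimal rates are available for all $f\in L^2(\Om)$: see Heinrich \cite{Hein}
for the Fourier--finite element method, and Apel, Lombardi and Winkler \cite{ALW} for polyhedra.
Among the methods based on singular functions, Beagles and Whiteman \cite{BeWh} approximate the edge
coefficient, and Lubuma and Nicaise \cite{LuNi} treat it by a Fourier transform in an infinite
cylinder. Kim and Kweon \cite{KiKw}, in prisms, and Nkemzi and Jung \cite{NkJu}, in axisymmetric
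domains, compute it mode by mode; the latter recover the optimal rate on regular meshes by
postprocessing. Cui, Zhang, Banerjee and Babu\v ska \cite{CZBB} prove the rate $O(h)$ for planar
cracks in 3D elasticity, by enriching the nodes in a fixed neighbourhood of the front. It is thus
known that enrichment can restore optimal rates in special geometries. We are not aware of an
earlier determination of the exact order of the FSCM, nor of matching upper and lower bounds on the
number of added functions in an arbitrary polyhedron.

\medskip
Let $\pi/\alpha$ be the largest angle of $\om$. Suppose that the singular correction is applied to
the first $M\le C/h$ of the $N$ modes, and that $f$ has $s\ge0$ derivatives in $x_3$, in the sense
of (\ref{snorm}) below. We show that the worst-case $H^1$ error of the FSCM is at most of order
\[
h+N^{-1-s}+h^{\alpha}(M+1)^{\alpha-1-s},
\]
and exactly of this order on quasi-uniform meshes. The choice $M=\min(N,\lfloor1/h\rfloor)$ gives
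\begin{equation}\label{new}
\|\nabla(u-U^h_N)\|_{L^2(\Om)}\le C\,(h+N^{-1})\,\|f\|_{L^2(\Om)}\qquad\forall f\in L^2(\Om).
\end{equation}
With the smaller $M$ used in \cite{I}, (\ref{new}) is false, although fewer than $1/4$ of a
derivative already restores the rate. The main observation is that an error in the singular
coefficient only multiplies an interpolation error of the singular function, which is itself small.
We also settle the $L^2$ error. Finally, we show that in a general polyhedron with a reentrant edge,
the number of functions that must be added to the $P_1$ space of a quasi-uniform mesh, to reach the
rate $h$ for all $L^2$ data, is exactly of order $1/h$.

\medskip
Section \ref{sec:fourier} sets up the Fourier expansion. Section \ref{sec:2D} contains the estimates
on the 2D singularities, and Section \ref{sec:SCM} the error analysis for a single mode. The results
on the FSCM are proved in Section \ref{sec:FSCM}, and those on general polyhedra in Section
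\ref{sec:poly}.

We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ for $a\lesssim b\lesssim a$. The constant
may depend on the domain and on the shape regularity of the meshes and, where these occur, on the
quasi-uniformity constant and on the fixed parameters $\Lambda$, $s$, $C^\star$, $\alpha_0$. It never
depends on $h$, $k$, $M$, $N$ or $f$. The mesh size $h\le1$ is assumed to be below a constant of the
same kind. As in \cite{I}, integrals are evaluated exactly.

\section{Prismatic domains and Fourier expansion}\label{sec:fourier}

Until the end of Section \ref{sec:FSCM}, $\Om=\om\times]0,L[$, where $\om$ is a bounded, simply
connected Lipschitz polygon. Its reentrant corners $C_1,\dots,C_J$ have angles $\pi/\alpha_j$, with
\[
\tfrac12<\alpha:=\alpha_1\le\dots\le\alpha_J<1 .
\]
We denote by $(\cdot,\cdot)$ and $\|\cdot\|_0$ the inner product and norm of $L^2(\om)$, and by
$|\cdot|_m$ the seminorm of $H^m(\om)$. For $k\ge1$ let
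\begin{gather*}
S_k(x_3)=\sin\frac{k\pi x_3}{L},\qquad \mu_k=\frac{k^2\pi^2}{L^2},\qquad A_k=-\Delta+\mu_k,\\
a_k(v,w)=(\nabla v,\nabla w)+\mu_k(v,w),\qquad \en{v}^2=a_k(v,v).
\end{gather*}
The inverse $A_k^{-1}$ is always taken with the homogeneous Dirichlet condition. Testing the
equation with its solution gives
\begin{equation}\label{energy}
\mu_k^{1/2}\|A_k^{-1}g\|_0\le\en{A_k^{-1}g}\le\mu_k^{-1/2}\|g\|_0 .
\end{equation}
If $v=\sum_kv_kS_k\in H^1(\Om)$ vanishes on the bases, Parseval's identity reads
\begin{equation}\label{Parseval}
\|v\|^2_{L^2(\Om)}=\frac L2\sum_k\|v_k\|_0^2,\qquad
\|\nabla v\|^2_{L^2(\Om)}=\frac L2\sum_k\en{v_k}^2 .
\end{equation}
For $f=\sum_kf_kS_k$, the solution of (\ref{Poisson}) is $u=\sum_ku_kS_k$ with $u_k=A_k^{-1}f_k$;
see \cite[Section 3]{I}. We measure smoothness along the edges by
\begin{equation}\label{snorm}
\|f\|_{(s)}^2=\frac L2\sum_kk^{2s}\|f_k\|_0^2,\qquad s\ge0 .
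\end{equation}
Thus $\|f\|_{(0)}=\|f\|_{L^2(\Om)}$, and the hypothesis of (\ref{old}) is $\|f\|_{(2)}<\infty$
\cite[Lemma 3.2]{I}. For $s<1/2$, (\ref{snorm}) is equivalent to the norm of
$H^s(]0,L[,L^2(\om))$, and no condition on the bases is involved.

\section{Regular-singular decomposition in the section $\om$}\label{sec:2D}

Let $(\rho_j,\theta_j)$ be polar coordinates at $C_j$, such that $\om$ is locally
$\{0<\theta_j<\pi/\alpha_j\}$. As $\om$ is simply connected, $\theta_j$ has a continuous branch on
$\bar\om\setminus\{C_j\}$. The functions
\[
\phi_j=\rho_j^{\alpha_j}\sin(\alpha_j\theta_j),\qquad q_j=\rho_j^{-\alpha_j}\sin(\alpha_j\theta_j)
\]
are harmonic, smooth on $\bar\om\setminus\{C_j\}$, and zero on the two sides ending at $C_j$. The
dual singular function is $p_j=q_j+\tilde p_j$, where $\tilde p_j\in H^1(\om)$ is harmonic and
equals $-q_j$ on $\pa\om\setminus\{C_j\}$.

For a domain $\mathcal O$, let $D(\mathcal O)=\{v\in H^1_0(\mathcal O):\Delta v\in L^2(\mathcal O)\}$.
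We use the following classical result \cite[Chapter 2]{Gr92}, \cite{CiHe}. Every $v\in D(\om)$ has
a unique decomposition
\begin{equation}\label{split}
v=w+\sum_{j=1}^J\la_j(v)\,\phi_j,\qquad w\in H^2(\om),
\end{equation}
and
\begin{equation}\label{extract}
\la_j(v)=\frac1\pi(-\Delta v,p_j),\qquad \|w\|_{H^2(\om)}\lesssim\|\Delta v\|_0 .
\end{equation}

Fix a smooth function $\chi:[0,\infty[\to[0,1]$, equal to $1$ on $[0,1/2]$ and with support in
$[0,1[$. Fix $\eps_0>0$ such that each $\om\cap B(C_j,2\eps_0)$ is a sector. Cut-off functions
built from $\chi$ enter the analysis of the FSCM, but not the algorithm. For $v\in D(\om)$ set
\[
[v]_k=\|\Delta v\|_0+k\,|v|_1 .
\]
The first two estimates below contain Grisvard's bound on the singular coefficient
\cite[Section 2.5]{Gr92}. The third will control the error in the computed coefficient.

\begin{lemma}\label{lem:coef}
For all $k\ge1$, $v\in D(\om)$ and $g\in L^2(\om)$,
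\[
|\la_j(v)|\lesssim k^{\alpha_j-1}[v]_k,\qquad [A_k^{-1}g]_k\lesssim\|g\|_0,\qquad
[A_k^{-1}p_j]_k\lesssim k^{\alpha_j-1}.
\]
\end{lemma}
\begin{proof}
Write $p_j=p'+p''$ with $p'=\chi(k\rho_j/\eps_0)\,q_j$. Then
$p''=(1-\chi(k\rho_j/\eps_0))q_j+\tilde p_j$ belongs to $H^1_0(\om)$, and integration in polar
coordinates gives
\begin{equation}\label{pp}
\|p'\|_0\lesssim k^{\alpha_j-1},\qquad |p''|_1\lesssim k^{\alpha_j}.
\end{equation}
Since $\pi\la_j(v)=(-\Delta v,p')+(\nabla v,\nabla p'')$, the first estimate follows. Next, for
all $\nu>0$,
\[
\frac{\nu+k\sqrt\nu}{\nu+\mu_k}\lesssim\min\Big(1,\frac{\sqrt\nu}{k}\Big).
\]
Expanding $g$ in the Dirichlet eigenfunctions of $\om$, we obtain $[A_k^{-1}g]_k\lesssim\|g\|_0$,
and also $[A_k^{-1}g]_k\lesssim k^{-1}|g|_1$ if $g\in H^1_0(\om)$. Apply the former bound to $p'$
and the latter to $p''$, and use (\ref{pp}).
\end{proof}

We shall also need the localized singular functions $\phi^{(k)}=\chi(k\rho_1/\eps_0)\,\phi_1$. They
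belong to $D(\om)$, satisfy $\la_1(\phi^{(k)})=1$, and, by scaling,
\begin{equation}\label{phik}
\|\Delta\phi^{(k)}\|_0+k\,|\phi^{(k)}|_1+k^2\|\phi^{(k)}\|_0\lesssim k^{1-\alpha}.
\end{equation}

\section{The SCM in $\om$: estimates uniform in the mode}\label{sec:SCM}

Consider a shape-regular family of conforming triangulations of $\om$, with largest diameter $h$.
Let $V^h$ be the continuous $P_1$ space, $V^h_0=V^h\cap H^1_0(\om)$, and $\Pi_h$ the nodal
interpolant. For $v\in H^1(\om)$, let $Q_kv$ be $v$ minus its $a_k$-orthogonal projection onto
$V^h_0$. Thus $Q_k$ vanishes on $V^h_0$, preserves traces, and $\en{Q_kv}\le\en{v}$. We fix a
constant $\Lambda\ge1$.

\subsection{Approximation of the singular functions}

Set $\psi_j=\phi_j-\Pi_h\phi_j$. This function vanishes on the two sides ending at $C_j$, and
$\phi_j$ is smooth on the other sides, so
\begin{equation}\label{psibd}
\|\psi_j\|_{L^\infty(\pa\om)}\lesssim h^2 .
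\end{equation}
If $v\in D(\om)$ is decomposed as in (\ref{split}), then $\Pi_hv\in V^h_0$ and
\begin{equation}\label{interp}
v-\Pi_hv=(w-\Pi_hw)+\sum_j\la_j(v)\,\psi_j .
\end{equation}

\begin{lemma}\label{lem:interp}
If $kh\le\Lambda$, then for $v\in D(\om)$,
\begin{gather}
\en{w-\Pi_hw}\lesssim h\|\Delta v\|_0,\qquad \en{\psi_j}\lesssim h^{\alpha_j},\label{i1}\\
\en{Q_kv}\le\en{v-\Pi_hv}\lesssim h^\alpha k^{\alpha-1}[v]_k .\label{i2}
\end{gather}
Moreover, for every $k\ge1$ and $g\in L^2(\om)$,
\begin{equation}\label{i3}
\en{Q_kA_k^{-1}g}\lesssim h^\alpha k^{\alpha-1}\|g\|_0 .
\end{equation}
\end{lemma}
\begin{proof}
On a triangle $K$ of diameter $h_K$, and for $p\in\{4/3,2\}$, one has \cite[Theorem 3.1.6]{Ci}
\[
\|z-\Pi_hz\|_{L^2(K)}+h_K|z-\Pi_hz|_{H^1(K)}\lesssim h_K^{3-2/p}|z|_{W^{2,p}(K)} .
\]
With $p=2$ and (\ref{extract}), this gives the first bound in (\ref{i1}). For $z=\phi_j$, use
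$p=4/3$ on the triangles meeting $B(C_j,h)$ and $p=2$ on the others. Since $\alpha_j>1/2$,
\[
|\phi_j|_{W^{2,4/3}(\om\cap\{\rho_j<2h\})}\lesssim h^{\alpha_j-1/2},\qquad
|\phi_j|_{H^2(\om\cap\{\rho_j>h\})}\lesssim h^{\alpha_j-1}.
\]
Summing, with $\ell^{4/3}\subset\ell^2$, we get $|\psi_j|_1\lesssim h^{\alpha_j}$ and
$\|\psi_j\|_0\lesssim h^{1+\alpha_j}$. This completes (\ref{i1}). By (\ref{interp}) and Lemma
\ref{lem:coef},
\[
\en{v-\Pi_hv}\lesssim k^{-1}\Big(kh+\sum_j(kh)^{\alpha_j}\Big)[v]_k\lesssim k^{-1}(kh)^\alpha[v]_k,
\]
which is (\ref{i2}). For $kh\le1$, (\ref{i3}) follows from (\ref{i2}) and Lemma \ref{lem:coef}. For
$kh>1$, it follows from (\ref{energy}), because $k^{-1}\le h^\alpha k^{\alpha-1}$.
\end{proof}

As in \cite[Section 5.1]{I}, let $p_j^h=q_j+\tilde p^h_j$, where $\tilde p^h_j\in V^h$ agrees with
$\tilde p_j$ at the boundary nodes and $(\nabla\tilde p^h_j,\nabla v)=0$ for all $v\in V^h_0$. A
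crude bound is enough for us.

\begin{lemma}\label{lem:dual}
One has $\|p_j-p_j^h\|_0\lesssim h^\alpha$.
\end{lemma}
\begin{proof}
The function $\tilde p_j$ is the sum of the smooth function $-(1-\chi(\rho_j/\eps_0))q_j$ and an
element of $D(\om)$. By (\ref{i2}) with $k=1$,
$\|\tilde p_j-\Pi_h\tilde p_j\|_{H^1(\om)}\lesssim h^\alpha$. The function
$v=\tilde p^h_j-\Pi_h\tilde p_j\in V^h_0$ satisfies
$|v|_1^2=(\nabla(\tilde p_j-\Pi_h\tilde p_j),\nabla v)$. Hence $|v|_1\lesssim h^\alpha$, and
Poincar\'e's inequality concludes.
\end{proof}

\subsection{The algorithm}

Let $M$ be an integer with $0\le M\le\Lambda/h$. The approximation $u^h_k$ of $u_k$ is computed in
two steps.

\medskip
\underline{\bf Step 1}. {\em Find $z^h_k\in V^h_0$ such that $a_k(z^h_k,v)=(f_k,v)$ for all
$v\in V^h_0$.} Set
\[
\la^h_{j,k}=\frac1\pi\,(f_k-\mu_kz^h_k,\,p^h_j)\quad\mbox{if }k\le M,\qquad
\la^h_{j,k}=0\quad\mbox{if }k>M .
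\]

\underline{\bf Step 2}. {\em Find $u^h_k\in\sum_j\la^h_{j,k}\psi_j+V^h_0$ such that
$a_k(u^h_k,v)=(f_k,v)$ for all $v\in V^h_0$.}

\medskip\noindent
Since $u_k-z^h_k=Q_ku_k$, these steps amount to
\begin{equation}\label{uh}
u^h_k=z^h_k+\sum_j\la^h_{j,k}Q_k\psi_j,\qquad
u_k-u^h_k=Q_k\Big(u_k-\sum_j\la^h_{j,k}\psi_j\Big).
\end{equation}

\begin{remark}\label{rem:same}\rm
For $J=1$, this is the algorithm of \cite[Section 6]{I}, with the threshold left free. There the
approximation is $\tilde u^h_k+c^h_k\phi^h_s$ with $\tilde u^h_k\in V^h_0$, and it satisfies the
equations of Step 2. By the construction in \cite[Section 5.2]{I},
$\phi^h_s\in\beta^\star_h\psi_1+V^h_0$, where $\beta^\star_h=\|p^h_1\|_0^2/\pi$. Moreover
$c^h_k\beta^\star_h=\la^h_{1,k}$. So the two approximations coincide; compare the
$\lambda$-approach of \cite{CiHe}. In \cite{I} the corrected modes are those with
\begin{equation}\label{oldM}
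k<C^\star\frac L\pi\,h^{-1/(2-\alpha_0)},
\end{equation}
where $C^\star>0$ and $\alpha_0\in]1/2,\alpha[$ are fixed.
\end{remark}

\subsection{Error estimates}

The energy estimate in \cite[Theorem 5.1]{I} is $\mu_k\,h\,\|f_k\|_0$. We remove the factor $\mu_k$.

\begin{theorem}\label{thm:2D}
For $k\le M$,
\begin{eqnarray}
|\la_j(u_k)-\la^h_{j,k}|&\lesssim&h^{1-\alpha_j}\|f_k\|_0,\label{e1}\\
\en{u_k-u^h_k}&\lesssim&h\,\|f_k\|_0,\label{e2}\\
\|u_k-u^h_k\|_0&\lesssim&h^{1+\alpha}\|f_k\|_0 .\label{e3}
\end{eqnarray}
\end{theorem}
\begin{proof}
By (\ref{extract}), $\pi\la_j(u_k)=(f_k-\mu_ku_k,p_j)$. Therefore
\[
\pi\big(\la_j(u_k)-\la^h_{j,k}\big)=(f_k-\mu_kz^h_k,\,p_j-p^h_j)-\mu_k(Q_ku_k,p_j).
\]
We have $\mu_k\|z^h_k\|_0\le\|f_k\|_0$ and $\alpha>1-\alpha_j$. By Lemma \ref{lem:dual}, the first
term is thus $\lesssim h^{1-\alpha_j}\|f_k\|_0$. For the second, put $y=A_k^{-1}p_j$. Then
$(Q_ku_k,p_j)=a_k(Q_ku_k,y)=a_k(Q_ku_k,Q_ky)$, and (\ref{i2}) and Lemma \ref{lem:coef} give
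\[
\mu_k|(Q_ku_k,p_j)|\lesssim k^2\big(h^\alpha k^{\alpha-1}\big)^2k^{\alpha_j-1}\|f_k\|_0
=h^{1-\alpha_j}(kh)^{2\alpha+\alpha_j-1}\|f_k\|_0 .
\]
As $kh\le\Lambda$, this proves (\ref{e1}).

Let $w$ be the regular part of $u_k$ in (\ref{split}). Since $Q_k\Pi_hu_k=0$, (\ref{interp}) and
(\ref{uh}) yield the identity
\[
u_k-u^h_k=Q_k(w-\Pi_hw)+\sum_j\big(\la_j(u_k)-\la^h_{j,k}\big)\,Q_k\psi_j .
\]
By (\ref{i1}) and (\ref{e1}), its energy norm is
$\lesssim(h+\sum_jh^{1-\alpha_j}h^{\alpha_j})\|f_k\|_0$, which is (\ref{e2}).

For (\ref{e3}) we must take into account that $e=u_k-u^h_k$ does not vanish on $\pa\om$. Its trace
is that of $-\sum_j\la^h_{j,k}\psi_j$, and $|\la^h_{j,k}|\lesssim\|f_k\|_0$. Let $b\in H^1(\om)$
have the same trace and solve $A_kb=0$. By the maximum principle and (\ref{psibd}),
$\|b\|_{L^\infty(\om)}\lesssim h^2\|f_k\|_0$. Put $g=e-b\in H^1_0(\om)$ and $y=A_k^{-1}g$. We have
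$a_k(b,y)=0$, and $e$ is $a_k$-orthogonal to $V^h_0$. Hence, by (\ref{e2}) and (\ref{i3}),
\[
\|g\|_0^2=a_k(g,y)=a_k(e,Q_ky)\lesssim h^{1+\alpha}\|f_k\|_0\,\|g\|_0 ,
\]
and (\ref{e3}) follows.
\end{proof}

\subsection{A Galerkin variant}

We shall see that (\ref{e3}) cannot be improved. To obtain $h^2$, we determine the coefficients by
the Galerkin principle, as in \cite{FGW}. Let $\eta_j\in V^h$ be $0$ at the nodes of the closed
sides of $\om$ that do not end at $C_j$, and $1$ at all other nodes. Then
\[
W^h=V^h_0+{\rm span}\{\eta_1\psi_1,\dots,\eta_J\psi_J\}\subset H^1_0(\om).
\]
This space does not depend on $k$. (Enrichment by an interpolation error is familiar from
\cite{BaBa}.) Define $\hat u^h_k\in W^h$ by $a_k(\hat u^h_k,v)=(f_k,v)$ for all $v\in W^h$. By block
elimination this takes $J+1$ solves with the matrix of Step 1, so two when $J=1$, as for the SCM.

\begin{lemma}\label{lem:gal}
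For every $k\ge1$, one has
$\|u_k-\hat u^h_k\|_0+h\,\en{u_k-\hat u^h_k}\lesssim h^2\|f_k\|_0$.
\end{lemma}
\begin{proof}
We claim that
\begin{equation}\label{best}
\inf_{z\in W^h}\en{A_k^{-1}g-z}\lesssim h\|g\|_0\qquad\forall g\in L^2(\om).
\end{equation}
If $kh>1$, take $z=0$ and use (\ref{energy}). Otherwise put $v=A_k^{-1}g$ and
$z=\Pi_hv+\sum_j\la_j(v)\eta_j\psi_j$. By (\ref{interp}),
\[
v-z=(w-\Pi_hw)+\sum_j\la_j(v)(1-\eta_j)\psi_j .
\]
The triangles $K$ on which $\eta_j\not\equiv1$ are at a distance at least $\eps_0$ from $C_j$. On
them, $|\psi_j|\lesssim h_K^2$, $|\nabla\psi_j|\lesssim h_K$ and $|\nabla\eta_j|\lesssim h_K^{-1}$.
Hence $\en{(1-\eta_j)\psi_j}\lesssim h$. As $|\la_j(v)|+\|\Delta v\|_0\lesssim\|g\|_0$, (\ref{best})
follows from (\ref{i1}).

C\'ea's lemma now gives the energy estimate for $e=u_k-\hat u^h_k$. Finally
$\|e\|_0^2=a_k(e,A_k^{-1}e-z)$ for all $z\in W^h$, so $\|e\|_0\lesssim h\,\en{e}$ by (\ref{best}).
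\end{proof}

\section{The Fourier Singular Complement Method with $L^2$ data}\label{sec:FSCM}

For $N\ge1$ and $0\le M\le\min(N,\Lambda/h)$, the FSCM approximation and its Galerkin variant are
\[
U^h_N=\sum_{k=1}^Nu^h_kS_k,\qquad \hat U^h_N=\sum_{k=1}^N\hat u^h_kS_k .
\]
We study the worst-case error
\[
E_s(h,N,M)=\sup_{0<\|f\|_{(s)}<\infty}\frac{\|\nabla(u-U^h_N)\|_{L^2(\Om)}}{\|f\|_{(s)}} .
\]

The lower bounds are obtained by looking at a single triangle. Put the origin at $C_1$, let
$\theta_0>0$ be a lower bound for the angles of the meshes, and set
\[
G_\delta=\{0<\rho_1<\delta,\ 0<\theta_1<\theta_0\}.
\]
If the meshes are quasi-uniform, the triangle with vertex $C_1$ and a side on $\{\theta_1=0\}$
contains $G_\delta$ for $\delta=ch$, where $c$ is any sufficiently small constant. The gradient of
$\phi_1$ is homogeneous and not constant, so there is $c_1>0$ such that
\begin{equation}\label{sector}
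\inf_{\xi\in\R^2}\|\nabla\phi_1-\xi\|_{L^2(G_\delta)}=c_1\delta^\alpha .
\end{equation}
The next lemma provides data that the method hardly sees.

\begin{lemma}\label{lem:blind}
On quasi-uniform meshes there is $g\in L^2(\om)$, with $\|g\|_0\simeq1$, such that for $f=gS_1$ and
every $M$,
\[
\en[1]{u_1-u^h_1}\gtrsim h,\qquad \|u_1-u^h_1\|_0\gtrsim h^{1+\alpha}.
\]
\end{lemma}
\begin{proof}
The functions $1,x_1,x_2,q_1,\phi_1$ are linearly independent on $G_1$. So there is
$F\in C^\infty_c(G_1)$, orthogonal to the first four, with $\int F\phi_1=1$. Take
$g(x)=\delta^{-1}F(x/\delta)$ with $\delta=ch$. Then $g$ is orthogonal to $V^h$ and to $q_1$, whence
$z^h_1=0$ and $\la^h_{1,1}=0$. For $j\ne1$, $q_j$ is smooth near $C_1$, and Taylor's formula gives
$\pi|\la^h_{j,1}|\le|(g,q_j)|\lesssim\delta^2\|g\|_{L^1(\om)}\lesssim h^3$. Thus
$\en[1]{u^h_1}\lesssim h^3$ by (\ref{uh}). On the other hand,
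\[
\|g\|_0^2=a_1(u_1,g)\lesssim\delta^{-1}\en[1]{u_1},\qquad
\delta^{1+\alpha}=(g,\phi^{(1)})=(u_1,A_1\phi^{(1)})\lesssim\|u_1\|_0 .
\]
Both claims follow, $h$ being small.
\end{proof}

\begin{theorem}\label{thm:main}
For $s\ge0$, $N\ge1$ and $0\le M\le\min(N,\Lambda/h)$,
\begin{equation}\label{main}
E_s(h,N,M)\lesssim h+N^{-1-s}+h^\alpha(M+1)^{\alpha-1-s}.
\end{equation}
On quasi-uniform meshes the reverse inequality holds as well.
\end{theorem}
\begin{proof}
The energy norm of the $k$-th mode of $u-U^h_N$ is bounded by a constant times
\[
h\|f_k\|_0\ \ (k\le M),\qquad h^\alpha k^{\alpha-1}\|f_k\|_0\ \ (M<k\le N),\qquad
k^{-1}\|f_k\|_0\ \ (k>N),
\]
by (\ref{e2}), (\ref{i3}) and (\ref{energy}) respectively. Each of these is at most
$k^s\|f_k\|_0$ times the right-hand side of (\ref{main}). Summation with (\ref{Parseval}) gives
(\ref{main}).

For the converse we bound $E_s$ from below by each of the three terms. Lemma \ref{lem:blind} gives
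$E_s\gtrsim h$. Next, let $g$ be a Dirichlet eigenfunction of $\om$ for the first eigenvalue
$\nu$, and let $f=gS_{N+1}$. Then
\begin{equation}\label{tail}
U^h_N=0,\qquad u=(\nu+\mu_{N+1})^{-1}f,
\end{equation}
so $E_s\gtrsim N^{-1-s}$. Finally, take $k=M+1$ and $u=\phi^{(k)}S_k$. By (\ref{phik}),
$\|f\|_{(s)}\lesssim k^{1-\alpha+s}$. The $k$-th mode is not corrected, so $U^h_N=vS_k$ with
$v\in V^h_0$. Since $kh\le\Lambda+1$, we can choose the constant $c$ so that
$\delta=ch\le\eps_0/(2k)$. On $G_\delta$, we then have $\phi^{(k)}=\phi_1$ and $\nabla v$ is
constant. By (\ref{sector}), $|\phi^{(k)}-v|_1\gtrsim h^\alpha$, and therefore
$E_s\gtrsim h^\alpha k^{\alpha-1-s}$.
\end{proof}

We first apply this to the algorithm exactly as it stands in \cite{I}.

\begin{corollary}\label{cor:old}
Let the corrected modes be those $k\le N$ that satisfy {\rm(\ref{oldM})}, and let
$s_\star=(1-\alpha)(1-\alpha_0)<1/4$. If $s\ge s_\star$, then $E_s\lesssim h+N^{-1}$. If
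$0\le s<s_\star$, the meshes are quasi-uniform and $N\ge1/h$, then
\[
E_s\simeq h^{\,1-(s_\star-s)/(2-\alpha_0)} .
\]
In particular {\rm(\ref{new})} fails for this threshold.
\end{corollary}
\begin{proof}
If $M=N$, the last term of (\ref{main}) is at most $h^\alpha N^{\alpha-1}\le h+N^{-1}$. Otherwise
$M+1\simeq h^{-1/(2-\alpha_0)}$, and this is the case when $N\ge1/h$. The last term then has the
order of $h$ raised to the power
$\alpha+(1-\alpha+s)/(2-\alpha_0)=1-(s_\star-s)/(2-\alpha_0)$.
\end{proof}

For an L-shaped section, for instance, the original method needs between $1/9$ and $1/6$ of a
derivative, depending on $\alpha_0$. For $L^2$ data and $N\ge1/h$, Theorem \ref{thm:main} shows that
the rate $h$ requires $M\gtrsim1/h$ on quasi-uniform meshes. We now make this choice.

\begin{theorem}\label{thm:L2}
Let $M=\min(N,\lfloor1/h\rfloor)$. For every $f\in L^2(\Om)$,
\begin{eqnarray}
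\|\nabla(u-U^h_N)\|_{L^2(\Om)}+\|\nabla(u-\hat U^h_N)\|_{L^2(\Om)}
&\lesssim&(h+N^{-1})\,\|f\|_{L^2(\Om)},\label{t1}\\
\|u-U^h_N\|_{L^2(\Om)}&\lesssim&(h^{1+\alpha}+N^{-2})\,\|f\|_{L^2(\Om)},\label{t2}\\
\|u-\hat U^h_N\|_{L^2(\Om)}&\lesssim&(h^2+N^{-2})\,\|f\|_{L^2(\Om)}.\label{t3}
\end{eqnarray}
On quasi-uniform meshes, the worst-case $L^2$ error of $U^h_N$ is exactly of the order given in
{\rm(\ref{t2})}.
\end{theorem}
\begin{proof}
We have $(M+1)^{-1}\le h+N^{-1}$ and $h^\alpha(M+1)^{\alpha-1}\le h+(M+1)^{-1}$. So the bound on
$U^h_N$ in (\ref{t1}) is a case of (\ref{main}). For (\ref{t2}), use (\ref{e3}) when $k\le M$. When
$k>M$, the $k$-th mode of the error is $Q_ku_k$ or $u_k$, and its $L^2$ norm is at most
$\mu_k^{-1/2}\en{u_k}\lesssim(M+1)^{-2}\|f_k\|_0$. The bounds on $\hat U^h_N$ follow from Lemma
\ref{lem:gal} for $k\le N$ and from (\ref{energy}) for $k>N$. The sharpness of (\ref{t2}) is given
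by Lemma \ref{lem:blind} and (\ref{tail}).
\end{proof}

\begin{remark}\rm
The stress intensity distributions $\ga_j=\sum_k\la_j(u_k)S_k$ converge too. Let
$\ga^h_j=\sum_{k\le M}\la^h_{j,k}S_k$, with $M$ as in Theorem \ref{thm:L2}. Using (\ref{e1}) for
$k\le M$ and Lemma \ref{lem:coef} for $k>M$, we find
\[
\|\ga_j-\ga^h_j\|_{H^s(]0,L[)}\lesssim(h+N^{-1})^{1-\alpha_j-s}\|f\|_{L^2(\Om)},\qquad
0\le s\le1-\alpha_j .
\]
\end{remark}

\section{Singular complements in general polyhedra}\label{sec:poly}

Now let $\Om\subset\R^3$ be any bounded Lipschitz polyhedron. In this section $\|\cdot\|_0$ and
$|\cdot|_m$ refer to three-dimensional domains, unless applied to Fourier coefficients. We use
shape-regular conforming tetrahedral meshes of size $h$, and $V^h$, $V^h_0$ are their $P_1$ spaces.
We shall construct a space $Y_h\subset H^1_0(\Om)$ of dimension $O(1/h)$ which depends on the mesh
only through $h$.

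The construction uses the separation into edge and vertex singularities which is classical in
regularity theory \cite{Gr87,Da}. We truncate the expansions, and treat the vertices by a
Fourier--Bessel series. In this way no condition on the vertex exponents is needed, not even in the
borderline case where an exponent equals $1/2$.

\subsection{Edges and vertices}

\begin{lemma}\label{lem:edge}
Let $\Om'=\om\times]0,L[$ be a prism as in Section {\rm\ref{sec:fourier}}, with $J=1$. For
$u\in D(\Om')$ and every integer $M\ge0$,
\[
u=w+\sum_{k=1}^M\la_1(u_k)\,\phi^{(k)}S_k+t,\qquad
\|w\|_{H^2(\Om')}+(M+1)\|t\|_{H^1(\Om')}\lesssim\|\Delta u\|_0,
\]
with $w,t\in H^1_0(\Om')$.
\end{lemma}
\begin{proof}
Let $f=-\Delta u$ and $t=\sum_{k>M}u_kS_k$. The bound on $t$ follows from (\ref{energy}) and
(\ref{Parseval}). Put $w_k=u_k-\la_1(u_k)\phi^{(k)}$. By Lemma \ref{lem:coef}, (\ref{energy}) and
(\ref{phik}),
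\[
\|\Delta w_k\|_0+k|w_k|_1+k^2\|w_k\|_0\lesssim\|f_k\|_0 .
\]
Since $\la_1(w_k)=0$, (\ref{extract}) gives $\|w_k\|_{H^2(\om)}\lesssim\|f_k\|_0$. By Parseval's
identity, all derivatives of order at most two of $w=\sum_{k\le M}w_kS_k$ are bounded in $L^2$ by a
constant times $\|f\|_0$.
\end{proof}

Choose $R>0$ so that the balls $B(\vv,2R)$ centred at the vertices $\vv$ are disjoint, and $\Om$
coincides with a cone in each of them. In spherical coordinates $(r,\sigma)$ at $\vv$,
\[
\Gamma_\vv=\Om\cap B(\vv,R)=\{0<r<R,\ \sigma\in\Sigma_\vv\},\qquad\Sigma_\vv\subset\mathbb S^2 .
\]
Let $\nu_\vv$ be the first Dirichlet eigenvalue of the Laplace--Beltrami operator on $\Sigma_\vv$,
and $\Phi_\vv$ the normalized eigenfunction. Define
\[
\mathcal P_\vv g(r,\sigma)=\Phi_\vv(\sigma)\int_{\Sigma_\vv}g(r,\sigma')\Phi_\vv(\sigma')\,d\sigma' .
\]
This is an orthogonal projector both in $L^2(\Gamma_\vv)$ and in $H^1_0(\Gamma_\vv)$ with the norm
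$|\cdot|_1$. Consequently it maps $D(\Gamma_\vv)$ into itself and commutes with $\Delta$ there. Its
range has the orthogonal basis
\[
b_{\vv,n}=r^{-1/2}\,{\rm J}_\tau(\kappa_nr/R)\,\Phi_\vv(\sigma),\qquad n\ge1,\qquad
\tau=(\nu_\vv+1/4)^{1/2},
\]
where $\kappa_n$ is the $n$-th positive zero of the Bessel function ${\rm J}_\tau$. These are
Dirichlet eigenfunctions of $\Gamma_\vv$ with eigenvalues $(\kappa_n/R)^2$, and $\kappa_n\ge n\pi$
because $\tau\ge1/2$; see \cite[Chapters 15 and 18]{Wa}. Outside the range of $\mathcal P_\vv$, an
inequality of Rellich type holds.

\begin{lemma}\label{lem:vertex}
If $z\in D(\Gamma_\vv)$ and $\mathcal P_\vv z=0$, then
$\|r^{-1}\nabla z\|_0+\|r^{-2}z\|_0\le(2+\sqrt2)\|\Delta z\|_0$.
\end{lemma}
\begin{proof}
By the min-max principle, the second Dirichlet eigenvalue of $\Sigma_\vv$ is at least the second
eigenvalue of the whole sphere, which is $2$. Let $\beta=(r+\eps)^{-1}$ with $\eps>0$, and
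$Z=\beta z$. For almost every $r$, $Z(r,\cdot)$ is orthogonal to $\Phi_\vv$. Hence
$\|Z/r\|_0^2\le\frac12|Z|_1^2$. Both $|z\nabla\beta|$ and $|\beta^2z|$ are at most $|Z|/r$, so
\[
\tfrac12|Z|_1^2\le|Z|_1^2-\|z\nabla\beta\|_0^2=\int_{\Gamma_\vv}\nabla z\cdot\nabla(\beta^2z)
\le\|\Delta z\|_0\,\|Z/r\|_0 .
\]
It follows that $|Z|_1\le\sqrt2\,\|\Delta z\|_0$ and $\|Z/r\|_0\le\|\Delta z\|_0$. Then
$\|\beta\nabla z\|_0\le|Z|_1+\|Z/r\|_0\le(1+\sqrt2)\|\Delta z\|_0$. Let $\eps\to0$.
\end{proof}

\subsection{The enriched space}

Let $d$ be the distance to the set of vertices. Call a ball $B=B(x,r)$ with $x\in\bar\Om$
{\em admissible} if $8r\le d(x)$ and one of the following holds, $4B$ being the concentric ball of
radius $4r$:
\begin{itemize}
\item[(a)] $\Om\cap B$ is convex;
\item[(b)] $x$ lies on a reentrant edge, and in $4B$ the domain coincides with the wedge of that edge.
\end{itemize}
Every point of $\bar\Om$ other than a vertex is the centre of an admissible ball. By compactness,
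we can cover $\bar\Om\cap\{d\ge R\}$ and each shell $\bar\Om\cap\{R/2\le|x-\vv|\le R\}$ by the
concentric halves of finitely many admissible balls centred in these sets. We add the images of the
balls of each shell under the homotheties of centre $\vv$ and ratios $2^{-l}$, $l\ge1$. The result is
a family of admissible balls $B_i=B(x_i,r_i)$, independent of $h$, such that
\begin{equation}\label{cover}
d\simeq r_i\mbox{ on }4B_i,\qquad\mbox{the $4B_i$ have bounded overlap},\qquad\sum_ir_i<\infty .
\end{equation}
Dividing the functions $\chi(|x-x_i|/r_i)$ by their sum gives a partition of unity $(\zeta_i)$ on
$\Om$, with $|\nabla^l\zeta_i|\lesssim r_i^{-l}$ for $l\le2$.

For a ball of type (b), consider the cube of centre $x_i$ and side $4r_i$, with one axis along the
edge and another in an adjacent face. It lies between $2B_i$ and $4B_i$. Its intersection $\Om_i$
with $\Om$ is a prism with one reentrant edge, and is similar to one of finitely many reference
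prisms. Let $y_{i,k}$ be the function $\phi^{(k)}S_k$ of the reference prism, transported to $\Om_i$
and multiplied by $\xi_i=\chi(|x-x_i|/(2r_i))$. Extending all functions by zero, we define
\[
Y_h={\rm span}\big(\{b_{\vv,n}:\vv\mbox{ a vertex},\ n\le1/h\}\cup
\{y_{i,k}:B_i\mbox{ of type (b)},\ k\le r_i/h\}\big).
\]
Then $Y_h\subset H^1_0(\Om)$, and $\dim Y_h\lesssim1/h$ by (\ref{cover}).

\begin{lemma}\label{lem:3D}
Every $u\in D(\Om)$ can be written as $u=w+y+t$, with $w\in H^2(\Om)\cap H^1_0(\Om)$, $y\in Y_h$,
$t\in H^1_0(\Om)$ and
\[
\|w\|_{H^2(\Om)}+h^{-1}|t|_1\lesssim\|\Delta u\|_0 .
\]
\end{lemma}
\begin{proof}
{\em Vertices.} Let $u^\vv=\chi(|x-\vv|/R)\,u$. Then $u^\vv\in D(\Gamma_\vv)$ and
$\|\Delta u^\vv\|_0\lesssim\|\Delta u\|_0$. Expand $\mathcal P_\vv u^\vv$ in the basis
$(b_{\vv,n})_n$. The terms with $n\le1/h$ belong to $Y_h$. The sum $t^\vv$ of the others satisfies
\[
|t^\vv|_1\le\frac{Rh}\pi\,\|\Delta\mathcal P_\vv u^\vv\|_0\lesssim h\|\Delta u\|_0 .
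\]
The function $\mathcal P_\vv u^\vv$ vanishes near $r=R$, so its extension by zero is in $D(\Om)$.
It remains to decompose
\[
u^\circ=u-\sum_\vv\mathcal P_\vv u^\vv
=\Big(u-\sum_\vv u^\vv\Big)+\sum_\vv(I-\mathcal P_\vv)u^\vv .
\]
The first term on the right vanishes near the vertices, and Lemma \ref{lem:vertex} applies to the
others. Hence
\[
\|\Delta u^\circ\|_0+\|d^{-1}\nabla u^\circ\|_0+\|d^{-2}u^\circ\|_0\lesssim\|\Delta u\|_0 .
\]

{\em Localization.} Put $u^i=\zeta_iu^\circ$. Since
$\Delta u^i=\zeta_i\Delta u^\circ+2\nabla\zeta_i\cdot\nabla u^\circ+u^\circ\Delta\zeta_i$, the last
estimate and (\ref{cover}) give
\begin{equation}\label{sumloc}
\sum_i\|\Delta u^i\|_0^2\lesssim\|\Delta u\|_0^2 .
\end{equation}
We claim that $u^i=w^i+y^i+t^i$, where the three terms are in $H^1_0(\Om)$ and supported in $2B_i$,
$y^i\in Y_h$, and
\begin{equation}\label{loc}
\|w^i\|_{H^2(\Om)}+h^{-1}|t^i|_1\lesssim\|\Delta u^i\|_0 .
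\end{equation}
In case (a), take $w^i=u^i$. Indeed, $D(\mathcal O)\subset H^2(\mathcal O)$ for a bounded convex
domain $\mathcal O$ \cite[Theorem 3.2.1.2]{Gr85}, the sets $\Om\cap B_i$ have finitely many shapes,
and $u^i$ vanishes near $\pa B_i$.

In case (b), $u^i\in D(\Om_i)$. Apply Lemma \ref{lem:edge} on the reference prism, with
$M=M_i=\lfloor r_i/h\rfloor$. Multiply the resulting identity by $\xi_i$, which equals $1$ on $B_i$
and has compact support in $2B_i$. After scaling back, we obtain the decomposition of $u^i$ with
\[
\|w^i\|_{H^2(\Om)}\lesssim\|\Delta u^i\|_0,\qquad
|t^i|_1\lesssim\frac{r_i}{M_i+1}\|\Delta u^i\|_0\le h\|\Delta u^i\|_0 .
\]
This proves (\ref{loc}).

{\em Summation.} Only finitely many $y^i$ are nonzero. By (\ref{sumloc}), (\ref{loc}) and the bounded
overlap, $w=\sum_iw^i$ converges in $H^2(\Om)$, $t=\sum_it^i+\sum_\vv t^\vv$ converges in
$H^1_0(\Om)$, and both satisfy the stated bound.
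\end{proof}

\begin{theorem}\label{thm:poly}
Let $\Om\subset\R^3$ be a bounded Lipschitz polyhedron, and $u^h$ the Galerkin approximation of
{\rm(\ref{Poisson})} in $V^h_0+Y_h$, where $\dim Y_h\lesssim1/h$. For every $f\in L^2(\Om)$,
\[
|u-u^h|_1\lesssim h\,\|f\|_0,\qquad\|u-u^h\|_0\lesssim h^2\|f\|_0 .
\]
\end{theorem}
\begin{proof}
Decompose $u$ by Lemma \ref{lem:3D}. The nodal interpolant $\Pi_hw$ is defined and lies in $V^h_0$,
and $|u-\Pi_hw-y|_1\le|w-\Pi_hw|_1+|t|_1\lesssim h\|f\|_0$. C\'ea's lemma gives the first estimate.
The same approximation property for the solution of (\ref{Poisson}) with right-hand side $u-u^h$
gives $\|u-u^h\|_0\lesssim h|u-u^h|_1$, as in Lemma \ref{lem:gal}.
\end{proof}

\subsection{The number of added functions is optimal}

\begin{theorem}\label{thm:lower}
Assume that $\Om$ has a reentrant edge of angle $\pi/\alpha$ and that the meshes are quasi-uniform.
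There is $c_0>0$ with the following property. For any subspace $Y\subset H^1(\Om)$ of dimension $m$,
with $(m+1)h\le c_0$, there is a nonzero $u\in D(\Om)$ such that
\[
\inf_{v\in V^h+Y}|u-v|_1\gtrsim h^\alpha(m+1)^{\alpha-1}\|\Delta u\|_0 .
\]
Consequently, an error bound $Ch\|f\|_0$ for all $f\in L^2(\Om)$ requires $m+1\ge c/h$, where $c>0$
does not depend on $h$ or $Y$.
\end{theorem}
\begin{proof}
Choose cylindrical coordinates $(\rho_1,\theta_1,x_3)$ and constants $\eps_0,\ell>0$ so that $\Om$
coincides with the wedge $\{0<\theta_1<\pi/\alpha\}$ in $\{\rho_1<2\eps_0,\ 0<x_3<\ell\}$. Fix
$\vartheta\in C^\infty_c(]0,1[)$ equal to $1$ on $[1/4,3/4]$, and put $n=m+1$. Let
$T\subset D(\Om)$ be the $n$-dimensional space of the functions
\[
u=\phi^{(n)}(x_1,x_2)\,\ga(x_3),\qquad\ga(x_3)=\sum_{l=0}^{n-1}\ga_l\,\vartheta(nx_3/\ell-l).
\]
The $L^2$ norms of $\ga$ and $\ga''$ satisfy $\|\ga\|^2\simeq n^{-1}\sum_l\ga_l^2$ and
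$\|\ga''\|\lesssim n^2\|\ga\|$. By (\ref{phik}),
\begin{equation}\label{l1}
\|\Delta u\|_0\lesssim n^{1-\alpha}\|\ga\| .
\end{equation}

We have $\ga=\ga_l$ on an interval of length $\ell/(2n)$. If $c_0\le\ell/8$, the mesh edges contained
in this interval of the axis cover at least half of it. Each of them belongs to a tetrahedron with
a face on $\{\theta_1=0\}$. By shape regularity and quasi-uniformity, that tetrahedron contains
$G_\delta\times I$, where $I$ is the middle third of the mesh edge, $\theta_0$ is now a lower bound
for the dihedral angles, and $\delta=ch\le\eps_0/(2n)$. On $G_\delta\times I$ we have
$u=\ga_l\phi_1$, while every $v\in V^h$ is affine. Summing (\ref{sector}) over these disjoint sets,
we get
\begin{equation}\label{l2}
\inf_{v\in V^h}|u-v|_1^2\gtrsim h^{2\alpha}n^{-1}\sum_l\ga_l^2\simeq h^{2\alpha}\|\ga\|^2
\qquad\forall u\in T .
\end{equation}

Let $Q$ be the orthogonal projector of $L^2(\Om)^3$ onto the orthogonal complement of $\nabla V^h$.
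As $\dim T>\dim Y$, there is a nonzero $u\in T$ with $Q\nabla u\perp\nabla Y$. For every
$v\in V^h+Y$,
\[
\|Q\nabla u\|_0^2=\int_\Om\nabla(u-v)\cdot Q\nabla u\le|u-v|_1\,\|Q\nabla u\|_0 .
\]
Since $\|Q\nabla u\|_0^2$ is the left-hand side of (\ref{l2}), the lower bound follows from
(\ref{l1}) and (\ref{l2}). For the last assertion, either $(m+1)h>c_0$, or
$((m+1)h)^{\alpha-1}\lesssim C$.
\end{proof}

\begin{remark}\rm
The proof only uses that the elements of $V^h$ are affine in $(x_1,x_2)$ on the sets
$G_\delta\times I$. It therefore applies, in a prism, to the Fourier--finite element space. Thus for
$s=0$ and $(JM+1)h\le c_0$, no other choice of $JM$ singular functions improves the order of the last
term in (\ref{main}).
\end{remark}

\section{Conclusion}

The regularity and boundary assumptions on $f$ in (\ref{old}) can be removed altogether. It suffices
to correct the modes up to $1/h$, and on quasi-uniform meshes this is also necessary. In particular,
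no threshold is needed for the usual choice $N\simeq1/h$. The FSCM is then optimal in $H^1$ but not in
$L^2$, whereas its Galerkin variant is optimal in both norms. The count of $1/h$ singular functions
is not tied to the Fourier structure: it is the right order in every Lipschitz polyhedron with a
reentrant edge.

The method for general polyhedra is less explicit than the FSCM, since it uses cut-off functions
and one eigenfunction on a spherical polygon per vertex. We have not studied its conditioning, nor the
effect of approximating these eigenfunctions or the integrals. Other boundary conditions,
higher-order elements and the axisymmetric setting of \cite{II} are not treated here.

\end{document}
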